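\documentclass[10pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LPP}{\mathcal L}
\newcommand{\prob}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sm}{\mathsf m}
\newcommand{\sd}{\mathsf s}
\newcommand{\bz}{\mathbf z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
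\newcommand{\FG}{F_{\mathrm{GUE}}}
\newcommand{\FB}[1]{F_{\mathrm{BBP},#1}}

\title{A probabilistic proof of the one-point fluctuation theorems for\\
exponential last passage percolation under upper-tail conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Tripathi found Tracy-Widom, Gaussian and BBP limits for exponential last
passage percolation conditioned on one passage time being macroscopically too large.
We give a short proof of their theorems that uses no multi-point distribution formula
and no steepest-descent analysis. After an explicit change of measure, the conditioned
field is the second RSK line of a model with one heavy row and one heavy column, and the
limits can be read off from known results for unconditioned models. The same proof gives
the conjectured Tracy-Widom limit in the third spatial region, which their work left open.
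\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Background}

Forcing one height of a growth model in the KPZ universality class to be much larger than
usual changes the height function on a macroscopic region. The cost of such an event and the
resulting shape are the subject of large deviation theory; see \cite{Joh00} for exponential
last passage percolation (LPP), \cite{Var04} for the totally asymmetric exclusion process,
and \cite{DDV24} for the directed landscape. Fluctuations about the conditional shape have been
studied for the KPZ fixed point in \cite{LW24,LZ25,LLY26}, and for geodesics in \cite{BG23,GHZ23}.

For exponential LPP, Baik, Cordaro and Tripathi \cite{BCT25} proved Brownian-bridge fluctuations
in part of the rectangle below the conditioning point, and conjectured the behavior in three
regions that fill the quadrant. Baik and Tripathi \cite{BT26} proved the one-point conjectures
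in two of these regions and found the BBP distribution on the boundaries between regions. Both
papers start from Liu's multi-point formula \cite{Liu22}. In \cite{BT26}, the nested contours
of a double series are rearranged, the residues are collected, and steepest descent is carried
out separately in six regimes. The flat geometry is considered in \cite{DS26}.

In this paper we prove the theorems of \cite{BT26} by constructing the conditioned weights
from an unconditioned model.

\subsection{Exponential LPP}

Let $(\omega_v)_{v\in\N^2}$ be independent exponential random variables of mean one. The weight
of an up/right lattice path is the sum of the weights of its vertices, and $\LPP(v)$ is the largest
weight of such a path from $(1,1)$ to $v$. Real coordinates are rounded up. The usual centering
and scale of $\LPP(i,j)$ are
\[
 g(i,j):=(\sqrt i+\sqrt j)^2,\qquad \sigma(i,j):=(\sqrt i+\sqrt j)^{4/3}(ij)^{-1/6}.
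\]
Fix $a,b>0$ and $\ell>g(a,b)$. We observe $\LPP(axN,byN)$ given that $\LPP(aN,bN)>\ell N$. Put
\[
 D:=\ell^2-2(a+b)\ell+(a-b)^2,\qquad \sm:=\frac{\ell-a-b+\sqrt D}{\ell-a-b-\sqrt D}>1 .
\]

\begin{definition}
The three regions of $\R_+^2=(0,\infty)^2$ are
\begin{align*}
 U_1&:=\{(x,y)\in(1,\infty)^2:\ 1/\sm<(y-1)/(x-1)<\sm\},\\
 U_2&:=\{(x,y):\ 1/\sm<y/x<\sm\}\setminus\bigl(\overline U_1\cup\{(s,s):0<s<1\}\bigr),\\
 U_3&:=\{(x,y):\ y/x<1/\sm\ \text{ or }\ y/x>\sm\}.
\end{align*}
The parts of $U_2$ with $y<x$ and $y>x$ are denoted by $U_2^<$ and $U_2^>$.
\end{definition}

The conditional centering is
\[
 h(x,y):=\begin{cases}
 \ell+g(a(x-1),b(y-1))&\text{on }\overline U_1,\\
 \frac12\bigl[(\ell+a-b)x+(\ell-a+b)y-|x-y|\sqrt D\bigr]&\text{on }\overline U_2,\\
 g(ax,by)&\text{on }\overline U_3.
 \end{cases}
\]

\subsection{Main results}

Define $\sigma_\pm>0$, $t$ and $t'$ by
\[
 \sigma_\pm^2:=\frac{\sqrt D}{2ab}\Bigl((a+b)\ell-(a-b)^2\pm(a-b)\sqrt D\Bigr),\qquad
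 t:=\frac{\sm y-x}{\sm-1},\qquad t':=\frac{\sm x-y}{\sm-1},
\]
and let
\[
 \sd(x,y):=\begin{cases}
 \sigma(a(x-1),b(y-1))&\text{on }\overline U_1\cap(1,\infty)^2,\\
 \sigma_+\sqrt{t(1-t)}&\text{on }U_2^<,\\
 \sigma_-\sqrt{t'(1-t')}&\text{on }U_2^>,\\
 \sigma(ax,by)&\text{on }\overline U_3\cap\R_+^2.
 \end{cases}
\]
We write $\prob_N$ for the law conditioned on $\LPP(aN,bN)>\ell N$, $\FG$ for the GUE
Tracy-Widom distribution function, and $\Phi$ for the standard normal one.

\begin{thm}[Conditional one-point fluctuations]\label{thm:regions}
Let $r\in\R$. As $N\to\infty$,
\begin{align*}
 \prob_N\bigl(\LPP(axN,byN)\le h(x,y)N+r\,\sd(x,y)N^{1/3}\bigr)&\to\FG(r)
 &&\text{for }(x,y)\in U_1\cup U_3,\\
 \prob_N\bigl(\LPP(axN,byN)\le h(x,y)N+r\,\sd(x,y)N^{1/2}\bigr)&\to\Phi(r)
 &&\text{for }(x,y)\in U_2.
\end{align*}
\end{thm}

For $w\in\R$, the one-spike BBP distribution function is
\[
 \FB{w}(r):=1+\sum_{n\ge1}\frac{(-1)^n}{(n!)^2(2\pi\ii)^{2n}}\int\dd\mathbf u\int\dd\mathbf v\,
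 \det\Bigl[\frac1{u_i-v_j}\Bigr]^2\prod_{i=1}^n
 \frac{e^{-u_i^3/3+ru_i}(v_i-w)}{e^{-v_i^3/3+rv_i}(u_i-w)} .
\]
The $u_i$ run upward along a left Airy contour that passes to the right of $w$, and the $v_i$ run
upward along a right Airy contour further to the right.\footnote{This is the Fredholm series on
$L^2(r,\infty)$ of the kernel
$(2\pi\ii)^{-2}\iint e^{-u^3/3+xu+v^3/3-yv}\frac{v-w}{(u-w)(v-u)}\,\dd u\,\dd v$.
Since $\frac{v-w}{(u-w)(v-u)}=\frac1{v-u}+\frac1{u-w}$, the kernel is the rank-one perturbation of
the Airy kernel in \cite[Definition~1.3]{BBP05}, and $\FB{w}(r)=F_1(r;-w)$ in the notation there.}
We also set $\FB{-\infty}:=\FG$.

\begin{thm}[Conditional one-point fluctuations on the boundaries]\label{thm:boundaries}
Let $r,w\in\R$, $\mathbf v:=(\sqrt{\sm a},-\sqrt b)$ and
$\mathrm c:=2(\sm ab)^{1/6}(\sqrt{\sm a}+\sqrt b)^{-1/3}$. In each of the following cases,
\[
 \prob_N\bigl(\LPP(Q)\le h(x,y)N+r\,\sd(x,y)N^{1/3}\bigr)\to\FB{w}(r+w^2).
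\]
\begin{enumerate}[\upshape(a)]
\item $y>1$, $x-1=\sm(y-1)$, and $Q=(axN,byN)+\mathrm c\,w\,((y-1)N)^{2/3}\,\mathbf v$.
\item $y>0$, $x=\sm y$, and $Q=(axN,byN)-\mathrm c\,w\,(yN)^{2/3}\,\mathbf v$.
\item The mirror images of \textup{(a)} and \textup{(b)}: exchange $a\leftrightarrow b$ and
$x\leftrightarrow y$ in the hypotheses and in the scalar multiplying $\mathbf v$, and replace
$\mathbf v$ by $(-\sqrt a,\sqrt{\sm b})$.
\end{enumerate}
\end{thm}

Apart from the region $U_3$, these are Theorems~1.3 and~1.5 of \cite{BT26}. The statement in $U_3$
was conjectured in \cite[Conjecture~1.6(c)]{BCT25}. As in \cite{BT26}, both theorems also hold
given $\LPP(aN,bN)=\ell N$; this is proved in Section~\ref{sec:equal}.

\subsection{Method of proof and outline of the paper}

Add a heavy row and a heavy column along the axes of an i.i.d.\ environment. Let $A$ and $B$ be
the passage times that use the row and the column, respectively. The proof has three steps.
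\begin{enumerate}[(1)]
\item After an exponential tilt, the dual weights of this model are i.i.d. We take them as the
weights $\omega$ below the conditioning point.
\item Their passage time is exactly $\min(A,B)-\Delta$, where the \emph{defect} $\Delta$ is the
cost of making the geodesics of $A$ and $B$ disjoint. These geodesics arrive from different
directions, so $\Delta$ is small and is decided near the endpoint.
\item The conditioning now only asks that $A$ and $B$ take their typical value $\ell N$ at the
conditioning point. It is absorbed by two gamma variables, namely the total weights of a long block
on each axis.
\end{enumerate}
For $y\le x$, the outcome is the following.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Regime}&\textbf{Approximation of $\LPP$}&\textbf{Limit}\\
\hline
$U_1$&$\ell N$ plus a subcritical one-spike passage time&Tracy-Widom\\
Boundary $U_1/U_2$&$\ell N$ plus a critical one-spike passage time&BBP\\
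$U_2$&$B$, supercritical, with the weight of its block pinned&Gaussian\\
Boundary $U_2/U_3$&$B$, critical&BBP\\
$U_3$&$B$, subcritical&Tracy-Widom\\
\hline
\end{tabular}
\end{center}

We quote three published results, all about unconditioned models: the one-point BBP theorem,
a tail bound, and the existence of Busemann functions. We use nothing from \cite{BCT25,BT26,Liu22}.

Several of the ideas have earlier sources. Step (1) combines the Burke property of \cite{BCS06} with
the change of measure by which Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20} proved an identity of
Rains \cite{Rai00}; we keep track of the dual weights in their argument. The identity in step (2) is
the classical description of the second row of the RSK shape by Greene's theorem and Fomin's local
rule \cite{Gre74,Kra06}, and we prove it by the determinantal method of \cite{NY04}. The
representation is a microscopic form of the picture in which an upper deviation is carried by a
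time-reversed shock \cite{Var04,BS13}. The comparison of the two boundaries in Section~\ref{sec:U1}
follows Ben Arous and Corwin \cite{BAC11}.

Section~\ref{sec:models} introduces the models with boundary weights and the quoted results.
Sections~\ref{sec:exact}--\ref{sec:cond} carry out the three steps. The theorems are deduced in
Sections~\ref{sec:U1} and~\ref{sec:U2U3}, and Section~\ref{sec:equal} treats the equality conditioning.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Models with boundary weights}\label{sec:models}

\subsection{Setup}

Let $(E_v)_{v\in\Z^2}$ be i.i.d.\ mean-one exponential variables under a measure $\bP$, and let
$G(u\to v)$ be the last passage time from $u$ to $v$ in these weights. For
$\rho,\rho'\in(0,\infty]$, let $G_{\rho,\rho'}(v)$ be the last passage time from the origin to
$v\in\Z_{\ge0}^2$ with the weights
\[
 0\ \text{ at the origin},\qquad E_{(i,0)}/\rho\ \text{ at }(i,0),\qquad
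 E_{(0,j)}/\rho'\ \text{ at }(0,j),\qquad E_v\ \text{ at }v\in\N^2 .
\]
We call $\N^2$ the bulk. Geodesics, that is, maximizing paths, are almost surely unique in all the
models we use. Distances are $\ell^1$ distances, and $e_1,e_2$ are the unit vectors. Set
\[
 p:=\frac{\sqrt a}{\sqrt a+\sqrt{\sm b}},\qquad q:=\frac{\sqrt b}{\sqrt{\sm a}+\sqrt b},\qquad
 \theta:=1-p-q>0.
\]
From $\sm^{\pm1/2}=(\ell-a-b\pm\sqrt D)/(2\sqrt{ab})$ we get
\begin{equation}\label{eq:pq}
 \frac a{1-q}=\frac ap-\sqrt D=\frac{\ell+a-b-\sqrt D}2,\qquad
 \frac bq=\frac b{1-p}+\sqrt D=\frac{\ell-a+b+\sqrt D}2,\qquad
 \frac{b(1-1/\sm)}{q^2}=\sigma_+^2 .
\end{equation}
The models we need are
\[
 H:=G_{p,q},\qquad A:=G_{p,\infty},\qquad B:=G_{\infty,q},\qquad
 S_\rho:=G_{1-\rho,\rho}\quad(0<\rho<1).
\]
Let $X_v$ be the weights of $H$, and let $X(\pi)$ be their sum over a set $\pi$. For $v\in\N^2$,
$A(v)$ and $B(v)$ are the largest $X$-weights of paths to $v$ from $(1,0)$ and from $(0,1)$. We
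denote the maximizing paths by $\pi_A(v)$ and $\pi_B(v)$. Note that $H=\max(A,B)$. Transposing the
lattice exchanges $(a,p,A)$ with $(b,q,B)$.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-k})$
for every $k$. The positive constants $c,C$ and those in $O(\cdot)$ are deterministic and independent
of $N$, and $N$ is always large. The constant $K$ is so large that $[0,KN]^2$ contains all points
under discussion. The decimal exponents below are merely convenient choices.

\subsection{Three known results}

\begin{prop}\label{prop:known}
\begin{enumerate}[\upshape(a)]
\item Fix $\rho\in(0,1)$. Let $i,j\to\infty$ with $j/i$ converging in $(0,\infty)$, and suppose that
\[
 \sigma(i,j)\Bigl(\frac{\sqrt j}{\sqrt i+\sqrt j}-\rho\Bigr)\to w\in[-\infty,\infty).
\]
Then $(G_{\infty,\rho}(i,j)-g(i,j))/\sigma(i,j)$ converges in law to $\FB{w}$. With the same centering
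and scale, $G((1,1)\to(i,j))$ converges in law to $\FG$.
\item For $i\ge j\ge1$ and $1\le s\le i^{1/2}$,
\[
 \bP\bigl(|G((1,1)\to(i,j))-g(i,j)|\ge4s\,i^{1/2}j^{-1/6}\bigr)\le Ce^{-cs}.
\]
\item Fix $\zeta\in\R_+^2$. Almost surely, for all $u,v\in\Z^2$, the differences
$G(o_k\to v)-G(o_k\to u)$ converge to one and the same finite limit along every sequence $(o_k)$ with
$o_k/k\to-\zeta$.
\end{enumerate}
\end{prop}

The passage times in (a) and (b) are distributed as largest eigenvalues of complex Wishart matrices
\cite{Joh00,BBP05,DW09}. Part (a) is due to Johansson \cite{Joh00} and to Baik, Ben Arous and P\'ech\'e
\cite[Theorems~1.1 and~1.2]{BBP05}. The form above, for every aspect ratio, is
\cite[Theorem~1.1]{BV13} with $j$ samples, $i+1$ variables, spike $1/\rho$ and parameter $-w$.
Part (b) is \cite[Theorem~2]{LR10} with $\beta=2$ and $\varepsilon=s\,i^{-1/2}j^{-1/6}$. Part (c) goes
back to \cite{FP05,Cou11}; see \cite[Theorem~4.2]{Sep18} or \cite[Theorem~2.1(iii)]{FS20}.

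\subsection{Exit points and the critical window}

For a given $\rho\in(0,1)$, put $\xi(l):=\sum_{1\le j\le l}(E_{(0,j)}-1)/\rho$. Chernoff and union bounds
show that w.o.p.
\begin{equation}\label{eq:chernoff}
 \max_{v\in[0,KN]^2}E_v\le N^{0.01},\qquad
 |\xi(l)-\xi(l')|\le N^{0.01}(1+|l-l'|)^{1/2}\quad\text{for }0\le l,l'\le KN.
\end{equation}
Apply Proposition~\ref{prop:known}(b) with $s=N^{0.01}$, and use \eqref{eq:chernoff} for rectangles
whose sides are both below $N^{0.1}$. We find that w.o.p., for all $u\le v$ in $[1,KN]^2$,
\begin{equation}\label{eq:shape}
 G(u\to v)=g(v-u)+O(N^{0.51}),
\end{equation}
and the error is $O(N^{0.35})$ when both coordinates of $v-u$ are at least $cN$.

\begin{lem}\label{lem:exit}
Fix $\rho\in(0,1)$ and $\kappa>0$, and set
\[
 l_\rho(v):=\Bigl(v_2-\frac{\rho^2}{(1-\rho)^2}\,v_1\Bigr)^+,\qquad
 g_\rho(v):=\begin{cases}v_1/(1-\rho)+v_2/\rho&\text{if }l_\rho(v)>0,\\ g(v)&\text{otherwise.}\end{cases}
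\]
W.o.p., for all $v\in[\kappa N,KN]^2$, the geodesic of $G_{\infty,\rho}(v)$ leaves the vertical axis at a
height within $N^{0.8}$ of $l_\rho(v)$, and
\[
 G_{\infty,\rho}(v)=g_\rho(v)+\xi(l_\rho(v))+O(N^{0.45}).
\]
The transposed statement holds for $G_{\rho,\infty}$.
\end{lem}

\begin{proof}
Let $\psi(l):=l/\rho+g(v_1,v_2-l)$. On $[0,v_2]$ it attains its maximum $g_\rho(v)$ at $l_\rho(v)$, and
$\psi''\le-c/N$. The best path that leaves the axis at height $l$ has weight
$l/\rho+\xi(l)+G((1,l)\to v)=\psi(l)+O(N^{0.51})$. Heights farther than $N^{0.8}$ from $l_\rho(v)$ lose at
least $cN^{0.6}$ in $\psi$, so they are not optimal. For the other heights $v_2-l\ge cN$, so by
\eqref{eq:chernoff} and the sharper form of \eqref{eq:shape} the weight is
$\psi(l)+\xi(l_\rho(v))+O(N^{0.45})$.
\end{proof}

We will use the values $q^2/(1-q)^2=b/(\sm a)$ and $p^2/(1-p)^2=a/(\sm b)$ without comment. The next
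computation produces the constants of Theorem~\ref{thm:boundaries}.

\begin{lem}\label{lem:window}
Let $\lambda>0$, $w\in\R$ and
$v=\lambda N(\sm a,b)-\mathrm c\,w\,(\lambda N)^{2/3}\,\mathbf v+O(1)$. Then
\[
 \sigma(v)\Bigl(\frac{\sqrt{v_2}}{\sqrt{v_1}+\sqrt{v_2}}-q\Bigr)\to w,\qquad
 g(v)=\lambda N\,g(\sm a,b)-w^2\sigma(v)+o(N^{1/3}).
\]
\end{lem}

\begin{proof}
Put $\gamma=\sqrt{\sm a}+\sqrt b$, $\chi=\sqrt{\sm ab}$ and
$\epsilon=\frac12\mathrm c\,w(\lambda N)^{-1/3}=w(\chi/\gamma\lambda N)^{1/3}$. Up to errors $O(1/N)$,
\[
 \sqrt{v_1/\lambda N}=\sqrt{\sm a}-\epsilon-\frac{\epsilon^2}{2\sqrt{\sm a}},\qquad
 \sqrt{v_2/\lambda N}=\sqrt b+\epsilon-\frac{\epsilon^2}{2\sqrt b}.
\]
Hence $\sqrt{v_2}/(\sqrt{v_1}+\sqrt{v_2})=q+\epsilon/\gamma+O(\epsilon^2)$ and
$g(v)=\lambda N\gamma^2(1-\epsilon^2/\chi)+O(1)$. Finally,
$\sigma(v)\sim(\lambda N\gamma^4/\chi)^{1/3}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
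\section{An exact representation of the conditional law}\label{sec:exact}

The \emph{dual weights} of $G=G_{\rho,\rho'}$ are
\[
 W_v:=\min\{G(v-e_1),G(v-e_2)\}-G(v-e_1-e_2),\qquad v\in\N^2.
\]
Consider the unit square with top right corner $v$. Let $I,J,I',J'$ be the increments of $G$ along its
bottom, left, top and right edges. The last passage recursion says that
\begin{equation}\label{eq:flip}
 I'=E_v+(I-J)^+,\qquad J'=E_v+(J-I)^+,\qquad W_v=\min(I,J).
\end{equation}

\begin{lem}\label{lem:tilt}
Let $\rho,\rho'\in(0,1)$, $G=G_{\rho,\rho'}$ and $v\in\N^2$. Consider the probability measure
proportional to $e^{-(1-\rho-\rho')G(v)}\dd\bP$. Under it, the dual weights in $[1,v_1]\times[1,v_2]$ and
the increments of $G$ along the top and right sides of $[0,v_1]\times[0,v_2]$ are independent
exponential variables. Their rates are $1$, $1-\rho'$ and $1-\rho$, respectively.
\end{lem}

\begin{proof}
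The map $(I,J,E_v)\mapsto(I',J',W_v)$ in \eqref{eq:flip} is a piecewise linear involution of $\R_+^3$ that
preserves Lebesgue measure. Applying it square by square gives a Lebesgue-preserving bijection from the
original weights of the rectangle to the variables in the statement. Let
$\mathsf b,\mathsf l,\mathsf t,\mathsf r$ be the total increments of $G$ along the bottom, left, top and
right sides. Summing the identities $E_v+I=W_v+I'$ and $E_v+J=W_v+J'$ over the squares gives
\[
 \textstyle\sum E+\mathsf b=\sum W+\mathsf t,\qquad \sum E+\mathsf l=\sum W+\mathsf r .
\]
Since $G(v)=\mathsf b+\mathsf r$, the negative logarithm of the tilted density is, up to a constant,
\begin{align*}
 \textstyle\rho\mathsf b+\rho'\mathsf l+\sum E+(1-\rho-\rho')(\mathsf b+\mathsf r)
 &=\textstyle(1-\rho')(\sum E+\mathsf b)+\rho'(\sum E+\mathsf l)+(1-\rho-\rho')\mathsf r\\
 &=\textstyle\sum W+(1-\rho')\mathsf t+(1-\rho)\mathsf r.\qedhere
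\end{align*}
\end{proof}

When $\rho+\rho'=1$ there is no tilt, and the lemma is the Burke property: the increments of $S_\rho$ are
i.i.d.\ exponential of rate $1-\rho$ along each row, and of rate $\rho$ along each column.

From now on, $W$ denotes the dual weights of $H$. For $v\in\N^2$, let $\tau(v)$ be the maximum of
$X(\pi)+X(\pi')-X_v$ over paths $\pi$ from $(1,0)$ to $v$ and $\pi'$ from $(0,1)$ to $v$ that meet only
at $v$. The \emph{defect} is
\[
 \Delta(v):=A(v)+B(v)-\tau(v)\ge0 .
\]

\begin{lem}\label{lem:second}
The last passage time from $(1,1)$ to $v$ in the weights $W$ equals
\[
 \tau(v)-H(v)=\min\{A(v),B(v)\}-\Delta(v).
\]
\end{lem}

\begin{proof}
The displayed equality holds because $H=\max(A,B)$. Let $\lambda>0$. For
$v\in\Z_{\ge0}^2\setminus\{0\}$, let $\bz(v)\in\R^2$ consist of the sums of $e^{\lambda X(\pi)}$ over the
paths to $v$ from $(1,0)$ and from $(0,1)$. In the bulk,
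$\bz(v)=e^{\lambda X_v}(\bz(v-e_1)+\bz(v-e_2))$, and therefore
\[
 Z(v):=e^{\lambda X_v}\det\bigl(\bz(v-e_2),\bz(v-e_1)\bigr)
 =\det\bigl(\bz(v-e_2),\bz(v)\bigr)=\det\bigl(\bz(v),\bz(v-e_1)\bigr).
\]
By the Lindstr\"om-Gessel-Viennot lemma, $Z(v)$ is the sum of $e^{\lambda(X(\pi)+X(\pi')-X_v)}$ over the
pairs defining $\tau(v)$. On the axes put $Z=0$ and $\tau=-\infty$.

Let $v\in\N^2\setminus\{(1,1)\}$, and write $\bz_i=\bz(v-e_i)$ and $\bz_0=\bz(v-e_1-e_2)$. Then
$\det(\bz_0,\bz_1)=Z(v-e_1)$ and $\det(\bz_2,\bz_0)=Z(v-e_2)$. This includes the case of an axis, along
which the vectors $\bz$ are parallel. Cramer's rule
$\det(\bz_2,\bz_1)\bz_0=\det(\bz_0,\bz_1)\bz_2+\det(\bz_2,\bz_0)\bz_1$ becomes
\[
 e^{-\lambda X_v}Z(v)\,\bz_0=Z(v-e_1)\,\bz_2+Z(v-e_2)\,\bz_1 .
\]
Add the two coordinates, apply $\lambda^{-1}\log$, and let $\lambda\to\infty$:
\[
 \tau(v)-X_v+H(v-e_1-e_2)=\max\{\tau(v-e_1)+H(v-e_2),\ \tau(v-e_2)+H(v-e_1)\}.
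\]
Subtracting $H(v-e_1)+H(v-e_2)=H(v)-X_v+W_v+H(v-e_1-e_2)$ yields
\[
 (\tau-H)(v)=W_v+\max\{(\tau-H)(v-e_1),(\tau-H)(v-e_2)\}.
\]
This is the last passage recursion for $W$. At $v=(1,1)$ we have
$(\tau-H)(v)=\min\{X_{(1,0)},X_{(0,1)}\}=W_v$.
\end{proof}

Let $P:=(\lceil aN\rceil,\lceil bN\rceil)$, $T:=\ell N$ and $\Lambda:=[1,P_1]\times[1,P_2]$. We realize the
weights of exponential LPP as
\[
 \omega_v:=W_v\quad\text{for }v\in\Lambda,\qquad \omega_v:=X_v\quad\text{for }v\in\N^2\setminus\Lambda,
\]
and $\LPP$ now denotes their passage time. By Lemma~\ref{lem:second},
\begin{equation}\label{eq:min}
 \LPP=\min(A,B)-\Delta\qquad\text{on }\Lambda .
\end{equation}
Let $d=d_N\in[N^{-3},\infty]$. Theorems~\ref{thm:regions} and~\ref{thm:boundaries} concern $d=\infty$;
finite $d$ is needed only in Section~\ref{sec:equal}. Define
\[
 F:=e^{-\theta(H(P)-T)}\,\mathbf 1\{T<\LPP(P)\le T+d\},\qquad \dd\mu:=\frac{F}{\bE F}\,\dd\bP .
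\]
Since $\LPP(P)\le H(P)$, we have $0\le F\le1$.

\begin{cor}\label{cor:rep}
Under $\mu$, the field $\omega$ is an i.i.d.\ mean-one exponential field conditioned on
$T<\LPP(P)\le T+d$.
\end{cor}

\begin{proof}
The tilt $e^{-\theta H(P)}$ does not involve the bulk weights outside $\Lambda$. By Lemma~\ref{lem:tilt},
$\omega$ is i.i.d.\ under the tilted measure, and $\mu$ is that measure conditioned on the stated event.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The defect}\label{sec:defect}

Throughout this section the measure is $\bP$. By \eqref{eq:flip} and induction, making the horizontal axis
heavier and the vertical axis lighter increases all horizontal increments and decreases all vertical ones.
Hence, for $\rho\in[q,1-p]$,
\begin{equation}\label{eq:mono}
 A-S_\rho,\quad S_\rho-B\quad\text{and}\quad A-B\quad
 \text{are nondecreasing in $v_1$ and nonincreasing in $v_2$.}
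\end{equation}
Let $R(v)$ be the smallest $r\ge1$ such that $\pi_A(v)$ and $\pi_B(v)$ share no vertex at distance $r$ or
more from $v$.

\begin{lem}\label{lem:sep}
For all $v\in\N^2$ and $r\in\N$, we have $\bP(R(v)>r)\le Ce^{-cr}$.
\end{lem}

\begin{proof}
Let $\rho\in[q,1-p]$. Traced backward, a geodesic moves from a bulk vertex $u$ to whichever of $u-e_1$ and
$u-e_2$ has the larger passage time. By \eqref{eq:mono}, if $B$ moves down at $u$ then so does $S_\rho$, and
if $S_\rho$ does then so does $A$. Thus the geodesic of $S_\rho(v)$ lies between $\pi_A(v)$ and $\pi_B(v)$.

Suppose that $u=v-(i,j)$ lies on both $\pi_A(v)$ and $\pi_B(v)$. Then $u$ is a bulk vertex on the geodesic
of every such $S_\rho$, so $S_\rho(v)-S_\rho(u)=G(u\to v)-E_u$ does not depend on $\rho$. On the other hand,
by the Burke property this difference is a sum of two gamma variables with shapes $i$ and $j$, and its mean is
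$\phi(\rho)=i/(1-\rho)+j/\rho$. If $\bar\rho$ is the midpoint of $[q,1-p]$, strict convexity gives
\[
 \phi(q)+\phi(1-p)-2\phi(\bar\rho)\ge c(i+j).
\]
So one of the six gamma variables belonging to $\rho=q,\bar\rho,1-p$ deviates from its mean by at least
$c(i+j)/8$. This has probability at most $Ce^{-c'(i+j)}$. Sum over $i+j\ge r$.
\end{proof}

To compare different values of $N$, we take the bulk weights to be $E_v=\eta_{v-P}$, where $\eta$ is a fixed
i.i.d.\ exponential field on $\Z^2$ that is independent of the weights on the axes.

\begin{lem}\label{lem:defect}
\begin{enumerate}[\upshape(a)]
\item W.o.p., $\Delta(v)\le N^{0.1}$ for all $v\in\Lambda$.
\item Some pair $(\pi,\pi')$ attaining $\tau(P)$ contains every axis vertex of $\pi_A(P)$ and of $\pi_B(P)$.
\item $\Delta(P)$ converges in probability to a finite function $\Delta_\infty$ of $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
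(a) Let $u\in\pi_A(v)$ and $u'\in\pi_B(v)$ be the vertices at distance $R(v)$ from $v$, so that $u$ is
strictly below and to the right of $u'$. Follow $\pi_A(v)$ to $u$, then go right and then up. Follow
$\pi_B(v)$ to $u'$, then go up and then right. These paths meet only at $v$, so $\tau(v)\ge A(u)+B(u')$.
Hence $\Delta(v)$ is at most $2R(v)$ times the largest weight. Now use Lemma~\ref{lem:sep} with
$r=\lceil N^{0.05}\rceil$, and \eqref{eq:chernoff}.

(b) Write $\pi_A,\pi_B$ for the geodesics to $P$, and $\wedge,\vee$ for the lower and upper envelopes of two
paths. For paths $\pi$ from $(1,0)$ and $\pi'$ from $(0,1)$ to $P$, consider the replacement
\begin{equation}\label{eq:env}
 (\pi,\pi')\longmapsto(\pi\wedge\pi_A,\ \pi'\vee\pi_B).
\end{equation}
Since $X(\pi\wedge\pi_A)+X(\pi\vee\pi_A)=X(\pi)+X(\pi_A)$ and $\pi_A$ is maximal, the weight of the first
path does not decrease. The same holds for the second. Call a pair \emph{separated} on an antidiagonal if its
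first path is strictly below its second there. The new pair is separated wherever $(\pi,\pi')$ or
$(\pi_A,\pi_B)$ is. Applying \eqref{eq:env} to a pair attaining $\tau(P)$ proves (b).

(c) Fix $r$. Let $\tau_r$ be the maximum of $X(\pi)+X(\pi')-X_P$ over pairs that are separated at distances
$1,\dots,r$ from $P$, and put $\Delta_r:=A(P)+B(P)-\tau_r$. By \eqref{eq:env}, $\tau_r=\tau(P)$ when
$R(P)\le r$. Hence $\bP(\Delta(P)\ne\Delta_r)\le Ce^{-cr}$ uniformly in $N$, and it suffices to show that each
$\Delta_r$ converges in probability to a finite function of $\eta$.

Split the two paths at distance $r$ from $P$. This expresses $\Delta_r$ as a fixed continuous function of the
weights at distance less than $r$ from $P$ and of the differences $A(P)-A(u)$ and $B(P)-B(u)$, where $u\le P$
is at distance $r$. Let $o$ and $o'$ be the first bulk vertices of $\pi_B(P)$ and $\pi_B(u)$. Then
\[
 G(o'\to P)-G(o'\to u)\le B(P)-B(u)\le G(o\to P)-G(o\to u).
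\]
By Lemma~\ref{lem:exit} and the Borel-Cantelli lemma, $(o-P)/N$ and $(o'-P)/N$ tend to $-(a,b/\sm)$ almost
surely. By Proposition~\ref{prop:known}(c) for the field $\eta$, both bounds converge to the same function of
$\eta$. The differences of $A$ are treated in the same way.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The conditioning event}\label{sec:cond}

By Lemma~\ref{lem:exit}, $\pi_A(P)$ and $\pi_B(P)$ leave the axes near $k_*:=a(1-1/\sm)N$ and
$l_*:=b(1-1/\sm)N$. Consider the blocks
\[
 \cI:=\{(i,0):N^{0.85}<i\le k_*-N^{0.85}\},\qquad \cJ:=\{(0,j):N^{0.85}<j\le l_*-N^{0.85}\},
\]
and their weights $\alpha:=X(\cI)$ and $\beta:=X(\cJ)$. Let $\cF$ be generated by the weights outside the
blocks and by the ratios $X_u/\alpha$ for $u\in\cI$ and $X_u/\beta$ for $u\in\cJ$. Under $\bP$, the variables
$\alpha$ and $\beta$ are gamma distributed with shapes of order $N$, and $\alpha,\beta,\cF$ are independent.

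Define $\alpha+A^\circ(v)$, $\beta+B^\circ(v)$ and $\alpha+\beta+\tau^\circ$ by the same maxima as $A(v)$,
$B(v)$ and $\tau(P)$, restricted so that the path from $(1,0)$ contains $\cI$ and the path from $(0,1)$
contains $\cJ$. Put $\Delta^\circ:=A^\circ(P)+B^\circ(P)-\tau^\circ\ge0$. Then $A^\circ$, $B^\circ$ and
$\Delta^\circ$ are $\cF$-measurable. By Lemmas~\ref{lem:exit} and~\ref{lem:defect}(b), w.o.p.\ under $\bP$,
\begin{equation}\label{eq:circ}
 A=\alpha+A^\circ\ \text{ and }\ B=\beta+B^\circ\quad\text{within distance $2N^{0.8}$ of $P$},
 \qquad \Delta(P)=\Delta^\circ .
\end{equation}
Moreover $g_q(P)=T+O(1)$ by \eqref{eq:pq}. Therefore Lemma~\ref{lem:exit} and \eqref{eq:chernoff} give
$B(P)=T+\beta-\bE\beta+O(N^{0.45})$, and likewise for $A$. Thus w.o.p.\ under $\bP$,
\begin{equation}\label{eq:center}
 A^\circ(P)=T-\bE\alpha+O(N^{0.45}),\qquad B^\circ(P)=T-\bE\beta+O(N^{0.45}).
\end{equation}

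\begin{definition}
A sequence of random variables $Y_N$ is \emph{stable} if $Y_N$ is $\cF$-measurable and changing any one bulk
weight by an amount $s$ changes $Y_N$ by at most $C|s|N^{-1/3}$.
\end{definition}

\begin{prop}\label{prop:transfer}
\begin{enumerate}[\upshape(a)]
\item An event that holds w.o.p.\ under $\bP$ also holds w.o.p.\ under $\mu$. In addition, w.o.p.\ under $\mu$,
\begin{equation}\label{eq:pin}
 A(P),\,B(P)\in(T,T+N^{0.1}].
\end{equation}
\item If a stable sequence converges in law under $\bP$, then it has the same limit under $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let
\[
 k(s,s'):=e^{-\theta\max(s,s')}\,\mathbf 1\{0<\min(s,s')\le d\},\qquad
 c_d:=\iint k=\frac{2(1-e^{-\theta d})}{\theta^2}\ge cN^{-3}.
\]
By \eqref{eq:min} and \eqref{eq:circ}, w.o.p.\ $F$ equals
\[
 F^\circ:=e^{-\theta\Delta^\circ}\,k\bigl(\alpha+A^\circ(P)-\Delta^\circ-T,\ \beta+B^\circ(P)-\Delta^\circ-T\bigr)
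 \in[0,1].
\]
If $f_\alpha$ and $f_\beta$ are the densities of $\alpha$ and $\beta$, then
\[
 \bE[F^\circ\mid\cF]=e^{-\theta\Delta^\circ}\iint k(s,s')\,
 f_\alpha\bigl(T+\Delta^\circ-A^\circ(P)+s\bigr)\,f_\beta\bigl(T+\Delta^\circ-B^\circ(P)+s'\bigr)\,\dd s\,\dd s'.
\]
By Stirling's formula, $Nf_\alpha(\bE\alpha+z)f_\beta(\bE\beta+z')$ is bounded, and it converges to a constant
$c_1>0$ uniformly for $|z|,|z'|\le N^{0.46}$. The probability density $k/c_d$ has exponential tails, uniformly
in $d$. Together with \eqref{eq:center} and Lemma~\ref{lem:defect}(a),(c), this gives
\[
 Nc_d^{-1}\,\bE[F^\circ\mid\cF]\longrightarrow c_1e^{-\theta\Delta_\infty}\qquad\text{in }L^1(\bP).
\]
Hence, for a stable sequence $Y_N$ and a bounded Lipschitz function $f$,
\[
 Nc_d^{-1}\,\bE[Ff(Y_N)]=c_1\bE\bigl[e^{-\theta\Delta_\infty}f(Y_N)\bigr]+o(1).
\]
Approximate $e^{-\theta\Delta_\infty}$ in $L^1$ by a bounded function $\varphi$ of finitely many coordinates of
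$\eta$. Setting the corresponding bulk weights to zero changes $Y_N$ by $O(N^{-1/3})$ in $L^1$ and makes it
independent of $\varphi$. So $\bE[\varphi f(Y_N)]=\bE\varphi\,\bE f(Y_N)+o(1)$. As the approximation is
arbitrarily good,
\[
 Nc_d^{-1}\,\bE[Ff(Y_N)]=c_1\bE\bigl[e^{-\theta\Delta_\infty}\bigr]\,\bE f(Y_N)+o(1).
\]
The constant $c_1\bE[e^{-\theta\Delta_\infty}]$ is positive, and dividing by the case $f=1$ proves (b).

The case $f=1$ also shows that $\bE F\ge cN^{-4}$. Since $F\le1$, we get $\mu\le CN^4\bP$, which is the first
claim of (a). Similarly $\mu(H(P)>T+N^{0.1})\le CN^4e^{-\theta N^{0.1}}$. Finally,
$T<\LPP(P)\le\min\{A(P),B(P)\}$ holds $\mu$-almost surely.
\end{proof}

It remains to approximate $\LPP$ at the observation point by a stable sequence. By transposition we assume
$y\le x$; this reduction also gives Theorem~\ref{thm:boundaries}(c). Let $Q\in\N^2$ be the observation point,
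so that $Q=(axN,byN)+O(N^{2/3})$, and write $h=h(x,y)$ and $\sd=\sd(x,y)$. The regimes $U_1$, $U_1/U_2$, $U_2$,
$U_2/U_3$ and $U_3$ correspond to $t>1$, $t=1$, $0<t<1$, $t=0$ and $t<0$. All the limit laws are continuous, so
errors that are $o(1)$ after scaling can be ignored.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Region $U_1$ and the boundary between $U_1$ and $U_2$}\label{sec:U1}

Here $1<y\le x$ and $x-1\le\sm(y-1)$. Define
\begin{align*}
 \widehat B&:=\max_{P_1<k\le Q_1}\bigl\{S_q(k,P_2)-S_q(P)+G((k,P_2+1)\to Q)\bigr\},\\
 \widehat A&:=\max_{P_2<l\le Q_2}\bigl\{S_{1-p}(P_1,l)-S_{1-p}(P)+G((P_1+1,l)\to Q)\bigr\}.
\end{align*}
By the Burke property, under $\bP$ these are one-spike passage times:
\begin{equation}\label{eq:hatlaw}
 \widehat B\overset{d}{=}G_{1-q,\infty}(Q-P),\qquad \widehat A\overset{d}{=}G_{\infty,1-p}(Q-P).
\end{equation}

\begin{lem}\label{lem:U1}
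The variable $(\max(\widehat A,\widehat B)-(h-\ell)N)/N^{1/3}$ agrees w.o.p.\ with a stable sequence. Moreover,
w.o.p.\ under $\mu$,
\[
 \LPP(Q)=T+\max(\widehat A,\widehat B)+O(N^{0.1}).
\]
\end{lem}

\begin{proof}
Let $B'$ be defined like $\widehat B$ with $B$ in place of $S_q$. Let $B''$ be defined like $\widehat B$ with
$B^\circ$ in place of $S_q$ and with $k\le P_1+2N^{0.8}$. Define $A'$ and $A''$ in the same way from
$\widehat A$. We claim that w.o.p.
\begin{equation}\label{eq:three}
 \widehat B=B'=B'',\qquad \widehat A=A'=A''.
\end{equation}
First, $B'\le\widehat B$ by \eqref{eq:mono}. Next, since $x-1\le\sm(y-1)$, Lemma~\ref{lem:exit} applied to the
model in \eqref{eq:hatlaw} shows that the maximum in $\widehat B$ is attained at some $k\le P_1+2N^{0.8}$. For
$v=(k,P_2)$ with $P_1\le k\le P_1+2N^{0.8}$, the same lemma gives
\[
 G_{1-q,\infty}(v)=g(a,b)N+o(N),\qquad B(v)=\ell N+o(N).
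\]
Hence $S_q(v)=\max\{G_{1-q,\infty}(v),B(v)\}=B(v)$, which equals $\beta+B^\circ(v)$ by \eqref{eq:circ}. It
follows that $\widehat B=B''\le B'$. This proves the first half of \eqref{eq:three}. The second half is its
transpose, which applies because $y-1\le\sm(x-1)$. Since $(\max(A'',B'')-(h-\ell)N)/N^{1/3}$ is stable, the
first assertion follows.

Every path to $Q$ leaves $\Lambda$ exactly once, by a horizontal step from the right side or by a vertical step
from the top side, and afterward it sees the weights $\omega=X$. Work under $\mu$. By \eqref{eq:mono} and
\eqref{eq:pin}, we have $A-B\ge-N^{0.1}$ on the right side and $A-B\le N^{0.1}$ on the top side. So by
\eqref{eq:min} and Lemma~\ref{lem:defect}(a), $\LPP=B+O(N^{0.1})$ on the right side and $\LPP=A+O(N^{0.1})$ on
the top side. A path leaves by a horizontal step exactly when its last vertex in row $P_2$ is to the right of
$P$. Therefore
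\[
 \max_{1\le j\le P_2}\bigl\{B(P_1,j)+G((P_1+1,j)\to Q)\bigr\}=B(P)+B',
\]
and similarly for the top side. Thus $\LPP(Q)=\max\{B(P)+B',A(P)+A'\}+O(N^{0.1})$, and we conclude by
\eqref{eq:pin} and \eqref{eq:three}.
\end{proof}

By Lemma~\ref{lem:U1} and Proposition~\ref{prop:transfer}, it suffices to find the limit of
$\bP(\max(\widehat A,\widehat B)\le s_N)$, where $s_N:=(h-\ell)N+r\sd N^{1/3}$. Both $\widehat A$ and $\widehat B$
are at least $L_0:=G(P+(1,1)\to Q)$, so
\begin{equation}\label{eq:dropA}
 0\le\bP(\widehat B\le s_N)-\bP\bigl(\max(\widehat A,\widehat B)\le s_N\bigr)
 \le\bP(L_0\le s_N)-\bP(\widehat A\le s_N).
\end{equation}
Since $y-1<\sm(x-1)$, Proposition~\ref{prop:known}(a) applies to $\widehat A$ with parameter $-\infty$. Thus
$\widehat A$ and $L_0$ have the same limit, and the right side of \eqref{eq:dropA} tends to zero.

If $(x,y)\in U_1$, then $x-1<\sm(y-1)$, and the transposed form of Proposition~\ref{prop:known}(a) applies to
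$\widehat B$ with parameter $-\infty$. Hence $\bP(\widehat B\le s_N)\to\FG(r)$. This proves
Theorem~\ref{thm:regions} in $U_1$.

On the boundary, $v=Q-P$ is as in Lemma~\ref{lem:window} with $\lambda=y-1$ and with $-w$ in place of $w$.
Therefore
\[
 \sigma(v)\Bigl(\frac{\sqrt{v_1}}{\sqrt{v_1}+\sqrt{v_2}}-(1-q)\Bigr)\to w,\qquad
 s_N=g(v)+(r+w^2+o(1))\,\sigma(v).
\]
Hence $\bP(\widehat B\le s_N)\to\FB{w}(r+w^2)$. This proves Theorem~\ref{thm:boundaries}(a).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regions $U_2$ and $U_3$ and the boundary between them}\label{sec:U2U3}

Here $y<x$ and $t<1$. Note that
\begin{equation}\label{eq:lQ}
 l_q(Q)=\max(t,0)\,l_*+O(N^{2/3}).
\end{equation}

\begin{lem}\label{lem:U2U3}
W.o.p.\ under $\mu$, we have $\LPP(Q)=B(Q)+O(N^{0.1})$.
\end{lem}

\begin{proof}
By \eqref{eq:min}, $\LPP\le B$ on $\Lambda$. Outside $\Lambda$ the two fields obey the same recursion, so
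$\LPP(Q)\le B(Q)$. We turn to the lower bound.

Suppose that $Q\in\Lambda$. By Lemma~\ref{lem:exit},
\[
 \frac{A(Q)}N=\frac{ax}p+\frac{by}{1-p}+o(1),\qquad \frac{B(Q)}N\le\frac{ax}{1-q}+\frac{by}q+o(1).
\]
By \eqref{eq:pq} the main terms differ by $(x-y)\sqrt D>0$. So $\LPP(Q)=B(Q)-\Delta(Q)\ge B(Q)-N^{0.1}$.

Suppose that $Q\notin\Lambda$. Since $y<x$, this forces $Q_1>P_1$. By \eqref{eq:lQ} and Lemma~\ref{lem:exit},
$\pi_B(Q)$ leaves the vertical axis strictly lower than $\pi_B(P)$ does. By uniqueness of geodesics the two
paths never meet again. Hence the last vertex $v$ of $\pi_B(Q)$ in column $P_1$ lies below $P$. By
\eqref{eq:mono} and \eqref{eq:pin}, $A(v)-B(v)\ge-N^{0.1}$, and so $\LPP(v)\ge B(v)-2N^{0.1}$. After $v$ the path
$\pi_B(Q)$ stays outside $\Lambda$, where $\omega=X$. Following it gives $\LPP(Q)\ge B(Q)-2N^{0.1}$.
\end{proof}

\subsection{Region $U_2$}

Let $0<t<1$. Let $\cJ'$ be the part of $\cJ$ at heights at most $l_q(Q)$, and put $\beta':=X(\cJ')$. By
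\eqref{eq:pq}, $g_q(Q)=hN+O(1)$. So Lemma~\ref{lem:exit} and \eqref{eq:chernoff} give, w.o.p.,
\[
 B(Q)=hN+\beta'-\bE\beta'+O(N^{0.45}).
\]
Under $\mu$, the relations \eqref{eq:circ}, \eqref{eq:center} and \eqref{eq:pin} show that
$\beta=\bE\beta+O(N^{0.45})$ w.o.p. Since $\beta'/\beta\le1$, Lemma~\ref{lem:U2U3} now yields
\[
 \LPP(Q)=hN+N^{1/2}Y_N+O(N^{0.45}),\qquad
 Y_N:=N^{-1/2}\Bigl(\frac{\beta'}\beta\,\bE\beta-\bE\beta'\Bigr).
\]
The sequence $Y_N$ is stable, because it is $\cF$-measurable and involves no bulk weight. With
$t_N:=|\cJ'|/|\cJ|\to t$, we can write
\[
 Y_N=\frac{\bE\beta}{\beta}\cdot\frac{(1-t_N)\beta'-t_N(\beta-\beta')}{N^{1/2}} .
\]
Under $\bP$, the first factor tends to $1$. The numerator of the second is centered and has variance
$t_N(1-t_N)|\cJ|/q^2$. By the central limit theorem and \eqref{eq:pq}, $Y_N$ is asymptotically normal with mean
zero and variance $t(1-t)\sigma_+^2=\sd^2$. Proposition~\ref{prop:transfer} proves Theorem~\ref{thm:regions}
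in $U_2$.

\subsection{Region $U_3$ and its boundary}

Let $t\le0$. By \eqref{eq:lQ} and Lemma~\ref{lem:exit}, w.o.p.\ $\pi_B(Q)$ leaves the axis below height
$2N^{0.8}$, and so it avoids $\cJ$. Restricting the maximum in $B(Q)$ to paths that avoid $\cJ$ shows that
$(B(Q)-hN)/N^{1/3}$ agrees w.o.p.\ with a stable sequence. By Lemma~\ref{lem:U2U3} and
Proposition~\ref{prop:transfer}, it suffices to find the limit of
\[
 \bP\bigl(G_{\infty,q}(Q)\le hN+r\sd N^{1/3}\bigr).
\]
In $U_3$ we have $y<x/\sm$, so Proposition~\ref{prop:known}(a) applies with parameter $-\infty$, and the limit is
$\FG(r)$. On the boundary, $Q$ is as in Lemma~\ref{lem:window} with $\lambda=y$. The parameter is then $w$, and
$hN+r\sd N^{1/3}=g(Q)+(r+w^2+o(1))\sigma(Q)$, so the limit is $\FB{w}(r+w^2)$. This completes the proofs of
Theorems~\ref{thm:regions} and~\ref{thm:boundaries}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
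\section{Conditioning on $\LPP(aN,bN)=\ell N$}\label{sec:equal}

Taking $d=N^{-3}$ above proves both theorems given $T<\LPP(P)\le T+N^{-3}$. A scaling argument passes from this
window to the single value $T$.

Consider the original i.i.d.\ model, and write $\omega|_\Lambda=u\hat\omega$ with $u=\LPP(P)$. Since $\LPP(P)$ is
homogeneous of degree one in the weights, Lebesgue measure factors as
$u^{|\Lambda|-1}\dd u\,\nu(\dd\hat\omega)$, where $\nu$ is a finite measure on $[0,1]^\Lambda$. Given $u$, the law
of $\hat\omega$ is thus proportional to $e^{-u\sum_v\hat\omega_v}\nu(\dd\hat\omega)$. This law is continuous in
$u$, so at $u=T$ it is the conditional law defined by shrinking intervals, as in \cite{BT26}.

Because $\sum_v\hat\omega_v\le|\Lambda|=O(N^2)$, the laws at $T$ and at any $u\in(T,T+N^{-3}]$ are within $O(1/N)$
in total variation. So the two conditioned models can be coupled to have, with probability $1-O(1/N)$, the same
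$\hat\omega$ and the same weights outside $\Lambda$. Every path in $\Lambda$ has $\hat\omega$-weight at most one,
so on this event their passage times to $Q$ differ by at most $N^{-3}$. Hence Theorems~\ref{thm:regions}
and~\ref{thm:boundaries} hold given $\LPP(aN,bN)=\ell N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
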